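\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[mathscr]{euscript}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\of}{\mathfrak o_F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathscr V}
\newcommand{\be}{\mathbf e}
\newcommand{\bc}{\mathbf c}
\newcommand{\bk}{\mathbf k}
\newcommand{\val}{\mathrm v}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
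\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{An elementary construction of covers for the\\
Siegel Levi subgroup of classical $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $p$ odd, Goldberg, Kutzko and Stevens constructed a cover, and hence a type, for each Bernstein component of a classical $p$-adic group attached to a self-dual positive level supercuspidal representation of the Siegel Levi subgroup. We prove their theorem by block matrix calculations with a single simple character of $GL_M$. The proof uses no semisimple characters, Glauberman correspondence or $\beta$-extensions, and no intertwining formula in the classical group.
\end{abstract}

\section*{Introduction}

Let $G$ be a connected reductive group over a nonarchimedean local field. The category of smooth complex representations of $G$ is a product of blocks, indexed by inertial classes $\fs=[L,\pi]_G$, and an $\fs$-type identifies the block of $\fs$ with the module category of a Hecke algebra. Bushnell and Kutzko~\cite{BK1} showed that a type for $L$ yields an $\fs$-type once one has found a \emph{cover} of it. This means extending the type across compact open subgroups of two opposite unipotent radicals, in such a way that a certain Hecke operator is invertible.

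\medskip

Suppose now that $G$ is a symplectic, special orthogonal or unitary group, in odd residual characteristic, and that $L=GL_M(F)\times G_0$ with $G_0$ anisotropic. Let $\pi$ be a self-dual supercuspidal representation of $GL_M(F)$ of positive level. Goldberg, Kutzko and Stevens extend a maximal simple type in $\pi$ to an explicit compact open subgroup of $G$, and their main result~\cite[Theorem~2.14]{GKS} is that this gives a cover. The symplectic case is due to Blondel~\cite{B2}, and level zero is covered by~\cite{Mo,MP}. Covers for general Levi subgroups were later constructed by Stevens~\cite{St} and Miyauchi--Stevens~\cite{MS}, and for quaternionic forms by Skodlerack--Ye~\cite{SY}. In positive level, these proofs transfer the simple character to a simple or semisimple character of a larger general linear group, descend it to $G$, and control intertwining in $G$ with the help of $\beta$-extensions.

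Here we prove the theorem of~\cite{GKS}, for the same pair, without any of those steps. The only strata and simple characters that appear are in $GL_M(F)$. Two observations make this possible. First, if $\theta$ is the simple character, everything we need to know about it can be read from the quotient $\theta(1+xy)/\theta(1+yx)$. Second, the information usually extracted from $\beta$-extensions can be replaced by the vanishing of the Jacquet modules of $\pi$ itself. We do not reconsider the results on Hecke algebras in~\cite[\S2.3]{GKS}.

Several ingredients are borrowed. The plan of proving injectivity one step at a time along a periodic chain of decomposed pairs is Blondel's~\cite{B1,B2}, as are the lattices used when $G$ is symplectic. The treatment of the open Bruhat cell is the argument of Howlett and Lehrer~\cite{HL}, which Dat~\cite{Da} has extended to semisimple characters by means of smooth group schemes. The identities~\eqref{add} and~\eqref{mult} are versions of the relations between Dennis--Stein symbols~\cite{DS}.

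\medskip

The paper is arranged as follows. In~\S\ref{S1.1} we list the facts from~\cite{BK} that we use, and in~\S\ref{S1.2} we study the quotient above. In~\S\S\ref{S1.3}--\ref{S1.4} we introduce $G$ and make use of self-duality. The chain of decomposed pairs is written down in~\S\ref{S2.1}. The central step is Proposition~\ref{inj} in~\S\ref{S2.2}, from which the main result, Theorem~\ref{main}, follows formally in~\S\ref{S2.3}.

\section{Preliminaries}\label{S1}

Throughout, $F$ is a nonarchimedean local field of odd residual characteristic $p$, with ring of integers $\of$ and uniformizer $\varpi_F$, and $\mu$ is an automorphism of $F$ of order $1$ or $2$. Representations are smooth and complex.

If $a$ belongs to an $\of$-order $R$, the sequences $a^{k!}$ and $a^{k!-1}$ converge, being eventually constant in each finite quotient of $R$. The limit $f$ of the first is an idempotent commuting with $a$; moreover $af$ is a unit of $fRf$ and $a(1-f)$ is topologically nilpotent. In particular, $a$ is the sum of the two units $\frac12a\pm(1-f)$.

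\subsection{Maximal simple types}\label{S1.1}

Let $W$ be an $F$-vector space of dimension $M\ge1$, put $A=\End_F(W)$ and $G_W=A^\times$, and let $\pi$ be an irreducible supercuspidal representation of $G_W$ of positive level. Fix a maximal simple type $(J,\lambda)$ in $\pi$, built from a simple stratum $[\fA,n,0,\beta]$, with $n\ge1$, and a simple character $\theta$. Let $\varpi$ be a uniformizer of $E=F[\beta]$ and $e$ the ramification index of $E/F$. The centralizer $\fB$ of $E$ in $\fA$ is a maximal order. Thus the $\fB$-stable lattices in $W$ form the chain defining $\fA$, and the radical of $\fA$ is $\fP=\varpi\fA$.

We use the following standard properties of $\theta$ and of the lattices $\fH^1\subset\fJ^1\subset\fJ$ attached to the stratum.

\begin{itemize}
\item[(T1)] \cite[\S3.1]{BK} The lattice $\fJ$ is an $\of$-order with $\fB\subset\fJ\subset\fA$ and unit group $J$. Its radical is $\fJ^1=\fJ\cap\fP$, and $\fJ/\fJ^1$ is a matrix algebra over a field. The lattice $\fH^1$ is a two-sided ideal of $\fJ$ containing $\varpi$, $\fJ^1\fJ^1$ and $\fP^{\lfloor n/2\rfloor+1}\supset\fP^n$. All these lattices are normalized by $E^\times$.

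\item[(T2)] \cite[(2.4.2), (3.1.7)--(3.1.9)]{BK} There are integers $0=r_0<\dots<r_{s+1}=n$ and elements $\gamma_i\in\beta+\fP^{-r_i}$, for $0\le i\le s$, with the following properties. Put $\fh_i=\fH^1\cap\fP^{\lfloor r_i/2\rfloor+1}$, and let $\fq_i$ be the centralizer of $\gamma_i$ in $\fP^{\lfloor r_i/2\rfloor+1}$. Then, for $i\le s$, we have $\fh_i=\fq_i+\fh_{i+1}$, and $\fh_i$ is a bimodule over the ring $\mathfrak N_i=\{a\in\fA:\beta a-a\beta\in\fP^{-r_i}\}$.

\item[(T3)] \cite[\S\S3.2--3.3]{BK} The character $\theta$ of $H^1=1+\fH^1$ has $G_W$-normalizer $E^\times J$. For $a\in\fP^n$ we have $\theta(1+a)=\psi(\tr\beta a)$, where $\psi$ is a character of $F$ trivial on $\varpi_F\of$ but not on $\of$, and $\beta\fA=\fP^{-n}$. In particular, $\theta$ is trivial on $1+\fP^{n+1}$.

\item[(T4)] \cite[(3.4.1)]{BK} With $J^1=1+\fJ^1$, the formula $\bk_\theta(g,k)=\theta(gkg^{-1}k^{-1})$ defines a nondegenerate bimultiplicative pairing on $J^1/H^1$.

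\item[(T5)] \cite[\S\S5.5,~6.2]{BK} The restriction $\lambda|_{H^1}$ is a multiple of $\theta$, and $\pi$ is compactly induced from an extension of $\lambda$ to $E^\times J$. Any two maximal simple types in $\pi$ are $G_W$-conjugate.
\end{itemize}

Since $H^1$ is a pro-$p$ group, $\theta$ has odd order.

\begin{Lemma}\label{cusp}
If $f\ne0,1$ is an idempotent of $\fJ$, then $\lambda$ has no non-zero vector fixed by $1+f\fJ(1-f)$.
\end{Lemma}

\begin{proof}
The group $N=1+fA(1-f)$ is the unipotent radical of a proper parabolic subgroup of $G_W$, and $N\cap E^\times J=N\cap J=1+f\fJ(1-f)$. By (T5) and Mackey's formula, $\text{c-Ind}_{N\cap J}^N\lambda$ is a direct summand of $\pi|_N$. Its $N$-coinvariants are the $(N\cap J)$-coinvariants of $\lambda$, and they vanish because $\pi$ is supercuspidal.
\end{proof}

\begin{Lemma}[{cf.~\cite[\S2.2]{B2}}]\label{ring}
We have $\fH^1\fH^1\subset\varpi\fH^1$. Hence $\varpi^{-1}\fH^1$ is an order, lying between $\fJ$ and $\fA$, in which $\fH^1$ is a two-sided ideal.
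\end{Lemma}

\begin{proof}
We show $\fh_i\fh_i\subset\varpi\fh_i$ by descending induction on $i$. This is clear for $\fh_{s+1}$, which is a positive power of $\fP$. If $i\le s$ and $q\in\fq_i$, then $q\in\fP$ commutes with $\gamma_i$, so $\beta q-q\beta\in\fP^{1-r_i}$. Thus $\varpi^{-1}q$ and $q\varpi^{-1}$ lie in $\mathfrak N_i$, and
$$
\fh_i\fh_i\subset\fq_i\fh_i+\fh_i\fq_i+\fh_{i+1}\fh_{i+1}\subset\varpi\fh_i .
$$
The case $i=0$ is the assertion.
\end{proof}

\subsection{Simple characters}\label{S1.2}

For $x,y\in A$ such that $xy,yx\in\fH^1$, we put
$$
\bc(x,y)=\theta(1+xy)\,\theta(1+yx)^{-1}=\bc(y,x)^{-1}.
$$
Whenever the terms on the right are defined, we have
\begin{align}
\bc(x_1+x_2,y)&=\bc(x_1,y)\,\bc\bigl(x_2,\,y(1+x_1y)^{-1}\bigr),\label{add}\\
\bc(x_1x_2,y)&=\bc(x_1,x_2y)\,\bc(x_2,yx_1).\label{mult}
\end{align}
The second identity is immediate. For the first, put $y'=y(1+x_1y)^{-1}=(1+yx_1)^{-1}y$, and note that
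$$
1+(x_1+x_2)y=(1+x_2y')(1+x_1y),\qquad 1+y(x_1+x_2)=(1+yx_1)(1+y'x_2).
$$

\begin{Lemma}\label{pair}
\begin{enumerate}
\item If $x\in\fJ$ and $y\in\fH^1$, then $\theta(1+xy)=\theta(1+yx)$.
\item Let $(X,X_0,Y)$ be either $(\fJ^1,\fH^1,\fJ^1)$ or $(\varpi^{-1}\fH^1,\fJ,\fH^1)$. For $x\in X\setminus X_0$, the map $y\mapsto\bc(x,y)$ is a non-trivial character of the additive group $Y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) If $x\in J$, then $1+xy=x(1+yx)x^{-1}$ and $x$ normalizes $\theta$. In general $x$ is a sum of two units, and we apply~\eqref{add}.

(ii) In both cases $XY$, $YX$ and $X\fH^1$ lie in $\fH^1$, and $Y\subset\fJ$. For $y_1,y_2\in Y$, identity~\eqref{add} gives $\bc(x,y_1+y_2)=\bc(x,y_1)\bc(x',y_2)$, with $x'=x(1+y_1x)^{-1}\in x+\fH^1$. By~\eqref{add} and (i), $\bc(x',y_2)=\bc(x,y_2)$. So $\bc(x,\cdot)$ is a character.

In the first case, put $g=1+x$, $k=1-y$ and $q=1-g^{-1}xk$. Then $1+xy=gq$ and $1+yx=kqk^{-1}g$. As $\theta(gq)=\theta(qg)$ and $q\in g^{-1}H^1$, we get
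$$
\bc(x,y)=\theta(qkq^{-1}k^{-1})=\bk_\theta(g^{-1},k).
$$
Since $g\notin H^1$, this is non-trivial for some $k\in J^1$, by (T4).

In the second case, let $S$ be the set of $a\in\varpi^{-1}\fH^1$ with $\bc(a,\fH^1)=1$. It contains $\fJ$ by (i), and it is an order by~\eqref{add}, \eqref{mult} and Lemma~\ref{ring}. A unit $a$ of $S$ normalizes $\fH^1$, and the relation $\bc(a,a^{-1}y)=1$, for $y\in\fH^1$, says that it normalizes $\theta$. So $a\in E^\times J\cap\fA^\times=J$. Since $S$ is spanned by its units, $S=\fJ$.
\end{proof}

\subsection{Classical groups}\label{S1.3}

Let $V=W\oplus V_0\oplus W^-$ carry a nondegenerate form $\langle\,,\,\rangle$ which is $(\pm1)$-hermitian with respect to $\mu$. We assume that $W$ and $W^-$ are totally isotropic, and that $V_0$ is anisotropic (possibly zero) and orthogonal to both. Write $a\mapsto a^*$ for the adjoint involution of $\End_F(V)$, and call $a$ \emph{skew} if $a^*=-a$.

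Let $G$ be the unitary, symplectic or special orthogonal group of $V$, and $G_0$ the corresponding compact group for $V_0$. (As in the introduction of~\cite{GKS}, a unitary group is the full isometry group.) The stabilizers $P=LU$ of $W$ and $P_-=LU_-$ of $W^-$ are the only parabolic subgroups with Levi component $L=G_W\times G_0$. The elements of $U$ and $U_-$ are the block matrices
$$
u(z,x)=\begin{pmatrix}1&z&x\\0&1&-z^*\\0&0&1\end{pmatrix},\qquad
u_-(t,y)=\begin{pmatrix}1&0&0\\t&1&0\\y&-t^*&1\end{pmatrix},
$$
subject to $x+x^*+zz^*=0$ and $y+y^*+t^*t=0$. We have
$$
u(z,x)u(z',x')=u(z+z',\,x+x'-zz'^*),
$$
and similarly in $U_-$. An element of $G$ whose top left block is invertible lies in $U_-LU$. So, if $a=1+zt+xy$ is invertible, comparing first rows and first columns gives
\begin{equation}\label{cell}
u(z,x)\,u_-(t,y)=u_-\bigl((t-z^*y)a^{-1},\,ya^{-1}\bigr)\cdot(a,g_0)\cdot u\bigl(a^{-1}(z-xt^*),\,a^{-1}x\bigr),
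\end{equation}
for some $g_0\in G_0$.

\subsection{Self-duality}\label{S1.4}

An isomorphism $\iota:W^-\to W$ defines an anti-automorphism $a^\dag=\iota a^*\iota^{-1}$ of $A$, and an automorphism $\tau(g)=(g^\dag)^{-1}$ of $G_W$. Replacing $\iota$ by $g\iota$ composes $\tau$ with conjugation by $g$. The representation $\pi$ is \emph{self-dual} if $\pi\circ\tau\simeq\pi$. We call $\iota$ \emph{adapted} if $\tau$ preserves $(H^1,\theta)$. If $\iota$ is adapted, so is $\varpi^j\iota$ for all $j\in\bZ$.

If $\pi$ is self-dual, an adapted $\iota$ exists (cf.~\cite[\S2.2]{B2}). Indeed, $\tau$ transports $(J,\lambda)$ to another maximal simple type in $\pi$, so by (T5) we can change $\iota$ to make $\tau$ preserve $(J,\lambda)$. It then preserves $J^1$, the largest normal pro-$p$ subgroup of $J$. By (T4), $H^1$ is the subgroup of $J^1$ on which $\lambda$ is scalar, so $\tau$ preserves $(H^1,\theta)$.

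From now on, we assume only that an adapted $\iota$ exists, and we fix one. We use it to identify each of the four spaces $\Hom_F(W',W'')$, for $W',W''\in\{W,W^-\}$, with $A$. This is compatible with composition, and gives a meaning to statements such as $x\in\fJ$ for the corner blocks of a matrix.

\begin{Lemma}\label{star}
\begin{enumerate}
\item On the four corner blocks, the involution $*$ preserves $\fA$, $\fJ$, $\fJ^1$ and $\fH^1$. For $g$ in either diagonal copy of $H^1$, we have $\theta(g^*)=\theta(g)^{-1}$.
\item Let $(X,X_0,Y)$ be as in Lemma~\ref{pair}, and let $x:W^-\to W$ be skew, with $x\in X\setminus X_0$. Then there is a skew $y:W\to W^-$ in $Y$ such that $\theta(1+xy)\ne1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The automorphism $\tau$ preserves the normalizer $E^\times J$ of $\theta$, hence its unique maximal compact subgroup $J$. So $\dag$ preserves $\fH^1$, the span $\fJ$ of $J$, the radical $\fJ^1$, and the smallest hereditary order $\fA$ containing $\fJ$. Also $\theta(g^\dag)=\theta(g)^{-1}$. This deals with the diagonal blocks, which $*$ interchanges.

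Put $b=\iota^*\iota^{-1}\in G_W$. Then $a^{\dag\dag}=b^{-1}ab$, so $b$ normalizes $\theta$; and $b^\dag=b^{-1}$, so $|\det b|=1$. Hence $b\in J$. The other two blocks are now handled by the formulas $(a\iota)^*=ba^\dag\iota$ and $(\iota^{-1}a)^*=\iota^{-1}a^\dag b^{-1}$.

(ii) Choose $y_1\in Y$ with $\bc(x,y_1)\ne1$, and put $y=y_1-y_1^*\in Y$. By (i), $\bc(x,-y_1^*)=\bc(x^*,y_1^*)=\bc(x,y_1)$, so $\bc(x,y)=\bc(x,y_1)^2\ne1$. Since $1+yx=(1+xy)^*$, we also have $\bc(x,y)=\theta(1+xy)^2$.
\end{proof}

To measure the blocks involving $V_0$, we put a valuation $\val$ on $V$. Normalize $\val$ on $F$ by $\val(\varpi_F)=e$. On $W$, take the $\bZ$-valued valuation given by a numbering of the lattice chain of $\fA$, and on $W^-$ take the dual valuation, $\val(w')=\min_{w\in W\setminus0}\bigl(\val\langle w,w'\rangle-\val(w)\bigr)$. On $V_0$, put $\val(w)=\frac12\val\langle w,w\rangle$; this is a self-dual valuation, as $V_0$ is anisotropic and $p$ is odd (see~\cite{BT}), and it is invariant under all isometries. On $V$, take the minimum of the three.

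Since $\fA^\dag=\fA$, the map $\iota$ shifts valuations by an integer. We add a constant in $\frac12\bZ$ to $\val$ on $W$, and subtract it on $W^-$, so that $\iota$ preserves $\val$. For $a\in\End_F(V)$, put $\val(a)=\min_{w\ne0}(\val(aw)-\val(w))\in\frac12\bZ\cup\{\infty\}$. Then $\val(aa')\ge\val(a)+\val(a')$ and $\val(a^*)=\val(a)$, and on each corner block $\fP^k$ is defined by $\val\ge k$.

Let $Z\supset Z_+$ be the lattices in $\Hom_F(V_0,W)$ defined by $\val\ge n/2$ and $\val>n/2$ respectively. Define $T\supset T_+$ in $\Hom_F(W,V_0)$ in the same way. By (T3) and trace duality,
\begin{equation}\label{dual}
(z,t)\mapsto\theta(1+zt)=\psi(\tr\beta zt)\quad\text{is a perfect pairing on }Z/Z_+\times T/T_+ .
\end{equation}

\section{Covers}\label{S2}

We put $J_L=J\times G_0$ and $\lambda_L=\lambda\otimes\mathbf 1$. This is a type for the inertial class $[L,\pi\otimes\mathbf1]_L$.

\subsection{Decomposed pairs}\label{S2.1}

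For $i\in\bZ$, we define $N_i\subset U$ and $N_i^-\subset U_-$ by the following conditions on $u(z,x)$ and $u_-(t,y)$:
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ll|ll}
 i&\multicolumn{2}{c|}{N_i}&\multicolumn{2}{c}{N_i^-}\\ \hline
 2j& x\in\varpi^{-j}\fH^1,&\val(z)>\frac{n-j}2& y\in\varpi^{j}\fJ,&\val(t)\ge\frac{n+j}2\\
 2j+1& x\in\varpi^{-j}\fJ,&\val(z)\ge\frac{n-j}2& y\in\varpi^{j}\fH^1,&\val(t)>\frac{n+j}2
\end{array}
$$
Then $N_i\subset N_{i+1}$ and $N_i^-\supset N_{i+1}^-$. Replacing $\iota$ by $\varpi^{-1}\iota$ adds $\frac12$ to $\val$ on $W$, and replaces $(N_i,N_i^-)$ by $(N_{i+2},N_{i+2}^-)$. \emph{It is therefore enough to prove the next two propositions for $i=0,1$.} The sets then involved are
$$
\begin{array}{lll}
N_0=u(Z_+,\fH^1),& N_1=u(Z,\fJ),& N_2=u(Z,\varpi^{-1}\fH^1),\\[2pt]
N_0^-=u_-(T,\fJ),& N_1^-=u_-(T_+,\fH^1).
\end{array}
$$
As $ZZ^*$ and $T^*T$ lie in $\fP^n\subset\fH^1$, these are groups, normalized by $J_L$. For the same reason, the coset $u(z,x)N_0$ in $N_1$ is determined by $z\bmod Z_+$ and $x\bmod\fH^1$, while the coset $u(z,x)N_1$ in $N_2$ is determined by $x\bmod\fJ$.

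\begin{Proposition}\label{dec}
The set $K_i=N_i^-J_LN_i$ is a compact open subgroup of $G$, and $\lambda_L$ extends to a representation $\lambda_i$ of $K_i$ trivial on $N_i$ and $N_i^-$.
\end{Proposition}

\begin{proof}
It suffices to show that $N_iN_i^-\subset N_i^-\,(\ker\lambda_L)\,N_i$. Let $i\in\{0,1\}$, and apply~\eqref{cell} to $u(z,x)\in N_i$ and $u_-(t,y)\in N_i^-$. We have $zt\in\fP^{n+1}$ and $xy\in\fH^1$, so $a\in H^1$, and the outer factors lie in $N_i^-$ and $N_i$. Moreover,
$$
y^*x^*=(y+t^*t)(x+zz^*)\equiv yx\pmod{\fP^{n+1}}.
$$
By Lemmas~\ref{star}(i) and~\ref{pair}(i),
$$
\theta(1+xy)^{-1}=\theta(1+y^*x^*)=\theta(1+yx)=\theta(1+xy).
$$
As $\theta$ has odd order, $\theta(a)=\theta(1+xy)=1$.
\end{proof}

\begin{Remark}\label{compare}
The pair $(\overline J_P,\overline\lambda_P)$ of~\cite{GKS} is $(K_2,\lambda_2)$. To see this, let $\iota$ be the identification of $W^-$ with $W$ used there; the form is chosen so that $\tau$ preserves $(J,\lambda)$, so $\iota$ is adapted. The lattice sequence $\Lambda$ of~\cite[\S1.4]{GKS} has valuation $4\val+1$, $4\val$, $4\val-1$ on $W$, $V_0$, $W^-$ respectively, and the stratum on it has level $4n$. The group $\overline J_P$ has Levi part $J_L$. By the block descriptions given there, its unipotent parts are defined by
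$$
x\in\varpi^{-1}\fH^1,\quad 4\val(z)+1\ge2n,\qquad\text{and}\qquad y\in\varpi\fJ,\quad4\val(t)-1>2n.
$$
Since $\val$ takes values in $\frac12\bZ$, these are $N_2$ and $N_2^-$. Finally, $\overline\lambda_P$ is the extension of $\lambda_L$ trivial on both.
\end{Remark}

\subsection{Injectivity}\label{S2.2}

Let $\cV$ be a smooth representation of $G$. For a compact subgroup $N$, write $\be(N)$ for the averaging operator over $N$. Write $\be(\lambda_L)$ and $\be(\lambda_i)$ for the projections onto the isotypic subspaces, and put $\cV_i=\be(\lambda_i)\cV$. Proposition~\ref{dec} gives $\be(\lambda_i)=\be(N_i)\be(\lambda_L)\be(N_i^-)$. Thus, for $k\ge i$, the operators $\be(\lambda_k)$ and $\be(N_k)$ agree on $\cV_i$.

\begin{Proposition}\label{inj}
The map $\be(N_{i+1}):\cV_i\to\cV_{i+1}$ is injective.
\end{Proposition}

\begin{proof}
Let $i\in\{0,1\}$, and let $\xi\in\cV_i$ satisfy $\be(N_{i+1})\xi=0$. We put
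$$
\phi(u)=\be(\lambda_L)\,\be(N_i^-)\,u\,\xi,\qquad u\in N_{i+1}.
$$
This is a function on $N_{i+1}/N_i$ whose values sum to zero, and $\phi(1)=\xi$. So it is enough to prove that $\phi(u)=0$ for $u=u(z,x)\notin N_i$.

The values of $\phi$ lie in the $\lambda_L$-isotypic space, on which $G_0$ acts trivially and $H^1$ acts by $\theta$. Suppose $u_-(t,y)\in N_i^-$ is such that $a=1+zt+xy\in J$. This element fixes $\xi$, and the first factor on the right of~\eqref{cell} lies in $N_i^-$. Hence
\begin{equation}\label{move}
\phi\bigl(u(z,x)\bigr)=a\cdot\phi\bigl(u(a^{-1}(z-xt^*),\,a^{-1}x)\bigr).
\end{equation}
In particular, take $z=t=0$, so that $x$ and $y$ are skew. In the situations below $xy\in\fJ$. If also $xyx\in\fH^1$, then $(xy)^2\in\fH^1$, so that $a\in J$, and $a^{-1}x-x=-a^{-1}xyx\in\fH^1$. Therefore, for $u_-(0,y)\in N_i^-$,
\begin{equation}\label{fix}
xy\in\fJ\text{ and }xyx\in\fH^1\quad\Longrightarrow\quad\phi\bigl(u(0,x)\bigr)\text{ is fixed by }1+xy.
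\end{equation}

\medskip

\emph{The case $i=1$.} Replacing $u(z,x)$ by $u(0,x+\frac12zz^*)$, which is in the same coset, we may assume $z=0$. Then $x\in\varpi^{-1}\fH^1\setminus\fJ$ is skew. Lemma~\ref{star}(ii) gives a skew $y\in\fH^1$ with $\theta(1+xy)\ne1$, and $xy,xyx\in\fH^1$ by Lemma~\ref{ring}. So $\phi(u)=0$, by~\eqref{fix}.

\medskip

\emph{The case $i=0$.} Now $z\in Z$ and $x\in\fJ$. There are three steps.

\smallskip

(a) \emph{Suppose $x$ is a unit of $\fJ$.} Multiplying out, we find
$$
u=u_-(-z^*x^{-1},x^{-1})\cdot\omega\cdot u_-(-z^*(x^*)^{-1},x^{-1}),\qquad
\omega=\begin{pmatrix}0&0&x\\0&g_0&0\\(x^*)^{-1}&0&0\end{pmatrix},
$$
where $g_0=1+z^*x^{-1}z$. The outer factors lie in $N_0^-$, so $\omega\in G$ and $g_0$ is an isometry of $V_0$. Since $\omega^{-1}u_-(t,y)\omega=u(-x^*t^*g_0,\,x^*yx)$, we have $\omega^{-1}N_0^-\omega=N_1$. Hence
$$
\be(N_0^-)\,u\,\xi=\be(N_0^-)\,\omega\,\xi=\omega\,\be(N_1)\,\xi=0 .
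$$
We assume from now on that $x$ is not a unit.

\smallskip

(b) \emph{Reduction to $z=0$.} We use~\eqref{move} with $t\in T$ and $y=-\frac12t^*t$, so that $a=1+zt-\frac12xt^*t\in1+\fP^n$.

Suppose first that $z\notin xT^*+Z_+$. By~\eqref{dual}, there is $t\in T$ such that $\theta(1+zt)\ne1$ and $\theta(1+xt_1^*t)=1$ for all $t_1\in T$. By Lemma~\ref{pair}(i), the last condition reads $\theta(1+t_1^*tx)=1$, so $\val(tx)>n/2$, by~\eqref{dual} again. Hence $xt^*=-(tx)^*-zz^*t^*\in Z_+$. Now $\theta(a)=\theta(1+zt)$, and the two arguments of $\phi$ in~\eqref{move} lie in the same coset of $N_0$. Thus $\phi(u)=\theta(1+zt)\phi(u)$, and $\phi(u)=0$.

Otherwise, choose $t\in T$ with $z-xt^*\in Z_+$. Note that $x\notin\fH^1$, since $x\in\fH^1$ would give $z\in Z_+$ and $u\in N_0$. Now~\eqref{move} replaces $u$ by an element of $u(0,x')N_0$, with $x'$ skew and $x'\equiv x\pmod{\fH^1}$.

\smallskip

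(c) \emph{Suppose $z=0$, and $x\in\fJ\setminus\fH^1$ is skew and not a unit.} As $\fJ/\fJ^1$ is a matrix algebra over a field, there is $y_1:W\to W^-$ in $\fJ$ with $xy_1x\equiv x\pmod{\fJ^1}$. Replacing $y_1$ by $\frac12(y_1-y_1^*)$, we may assume it is skew. Then $y_0=\lim y_1(xy_1)^{k!-1}\in\fJ$ is skew, and $f=xy_0$ is an idempotent congruent to $xy_1$ modulo $\fJ^1$, with $f^*=y_0x$. So $x=x_0+x_1$, where
$$
x_0=fx=xf^*\qquad\text{and}\qquad x_1=(1-f)x=x(1-f^*)
$$
are skew, and $x_1\in\fJ^1$.

If $x_1\notin\fH^1$, Lemma~\ref{star}(ii) gives a skew $y_2\in\fJ^1$ with $\theta(1+x_1y_2)\ne1$. The element $y=(1-f^*)y_2(1-f)$ is skew, and $xy=x_1y_2(1-f)\in\fH^1$. By Lemma~\ref{pair}(i),
$$
\theta(1+xy)=\theta\bigl(1+(1-f)x_1y_2\bigr)=\theta(1+x_1y_2)\ne1,
$$
so $\phi(u)=0$, by~\eqref{fix}.

If $x_1\in\fH^1$, then $\phi(u)=\phi(u(0,x_0))$. We have $f\ne0$ as $x\notin\fH^1$, and $f\ne1$ as $x$ is not a unit. For $d\in f\fJ(1-f)$, the element $y=y_0d+d^*y_0\in\fJ$ is skew. Since $x_0y_0=f$ and $dx_0=0$, whence $x_0d^*=0$, we have $x_0y=d$ and $x_0yx_0=0$. By~\eqref{fix}, $\phi(u)$ is fixed by all of $1+f\fJ(1-f)$, so it vanishes by Lemma~\ref{cusp}.
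\end{proof}

\subsection{$G$-covers}\label{S2.3}

Let $\zeta=(\varpi_F,1)$, a central element of $L$. From the definitions,
$$
\zeta^{-1}N_i\zeta=N_{i+4e}\qquad\text{and}\qquad\zeta^{-1}N_i^-\zeta=N_{i+4e}^- .
$$
So $\zeta$ is strongly $(P,K_i)$-positive, and $\zeta^{-1}$ is strongly $(P_-,K_i)$-positive, in the sense of~\cite[\S6]{BK1}.

\begin{Theorem}\label{main}
Let $\pi$ be a self-dual irreducible supercuspidal representation of $G_W$ of positive level. For each $i\in\bZ$, the pair $(K_i,\lambda_i)$ is a $G$-cover of $(J_L,\lambda_L)$, and hence an $\fs$-type for $\fs=[L,\pi\otimes\mathbf1]_G$. In particular, this holds for the pair $(\overline J_P,\overline\lambda_P)$ of~\cite{GKS}.
\end{Theorem}

\begin{proof}
By Proposition~\ref{dec}, the pair is decomposed with respect to $P$ and $P_-$. According to~\cite[Definition~8.1]{BK1}, it remains to show that each of the double cosets $K_i\zeta^{\pm1}K_i$ supports an invertible element of $\cH(G,\lambda_i)$.

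We regard $\be(\lambda_i)$ as an idempotent in the Hecke algebra $\cH(G)$, and put
$$
\mathcal E=\be(\lambda_i)\cH(G)\be(\lambda_i),\qquad\Phi=\be(\lambda_i)\,\zeta\,\be(\lambda_i)\in\mathcal E.
$$
For any smooth representation $\cV$ and any $\xi\in\cV_i$, we have
$$
\Phi\xi=\zeta\,\be(\lambda_{i+4e})\,\xi=\zeta\,\be(N_{i+4e})\cdots\be(N_{i+2})\,\be(N_{i+1})\,\xi .
$$
So $\Phi$ acts injectively on $\cV_i$, by Proposition~\ref{inj}.

The simple $\mathcal E$-modules are the non-zero spaces $\cV_i$ with $\cV$ irreducible, and they are finite-dimensional by admissibility. As $\Phi$ is injective on each of them, it lies in no maximal left ideal, so it has a left inverse $\Phi'$. On each simple module $\Phi'$ acts as the inverse of $\Phi$, so $\Phi'$ has a left inverse too. Thus $\Phi$ is invertible. So is $\be(\lambda_i)\zeta^{-1}\be(\lambda_i)$, which is the image of $\Phi$ under the anti-involution of $\cH(G)$ sending a function $\varphi$ to $g\mapsto\overline{\varphi(g^{-1})}$.

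There is a support-preserving isomorphism of $\mathcal E$ with a matrix algebra over $\cH(G,\lambda_i)$~\cite[(4.2.4)]{BK}. Since $\zeta$ centralizes $J_L$ and $\lambda_L$ is irreducible, the elements of $\cH(G,\lambda_i)$ supported on $K_i\zeta K_i$ are the multiples of one element $f_\zeta$. So $\Phi$ corresponds to $f_\zeta$ times a complex matrix, and $f_\zeta$ is invertible. The same argument applies to $\zeta^{-1}$.

Thus $(K_i,\lambda_i)$ is a cover, and it is an $\fs$-type by~\cite[Theorem~8.3]{BK1}. The last assertion is the case $i=2$, by Remark~\ref{compare}.
\end{proof}

\begin{Remark}
The self-duality of $\pi$ served only to produce an adapted $\iota$. The pairs $(K_i,\lambda_i)$ are therefore covers whenever the simple character $\theta$ is conjugate to its transform under $\tau$, whether or not $\pi$ is self-dual.
\end{Remark}

\end{document}
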